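\documentclass[journal,onecolumn]{IEEEtran}
\usepackage{amsmath,amssymb,amsthm,cite}
\theoremstyle{plain}
\newtheorem*{thmA}{Theorem A}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{example}{Example}
\theoremstyle{remark}
\newtheorem{remark}{Remark}
\newcommand{\fq}{\mathbb{F}_q}
\newcommand{\fqs}{\mathbb{F}_q^*}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\one}{\mathbf{1}}

\begin{document}
\title{On Many-to-One Generalized Cyclotomic Mappings of Arbitrary Index}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Zheng, Ding, Zhang, Yuan and Wang characterized the polynomials $x^rh(x^s)$
that are $m$-to-$1$ on $\fqs$, under restrictions on $m$ and on the roots
of~$h$. These polynomials are special generalized cyclotomic mappings of index
$\ell=(q-1)/s$. For this larger class the problem has been solved when
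$\ell\le3$, when $m\le2$, and when all branches have the same multiplicity. We
solve it for all $q$, $\ell$ and $m$, with arbitrary coefficients and
exponents. The answer is one explicit inequality, which can be tested in time
polynomial in $\ell$ and $\log q$. We then prove that exceptional elements can
occur only if $(\ell+1)(q-1)\le\ell^3m$, and that this bound is attained for
every $\ell\ge2$. Finally, when $m\mid q-1$ and $m\le34$, the branch images of
every $m$-to-$1$ generalized cyclotomic mapping with nonzero coefficients are
obtained from those of some $x^rh(x^s)$ by two elementary operations. This
fails for $m=35$.
\end{abstract}

\section{Introduction}

Permutations of a finite field $\fq$ are often constructed by reduction to a
smaller set. The standard examples are the criterion for $x^rh(x^s)$
\cite{WL,Zieve} and the AGW criterion \cite{AGW}. Motivated by cryptography and
coding theory, several authors have extended this method to $2$-to-$1$ and
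$n$-to-$1$ mappings \cite{MQ,Niu,ZDZYW}. In this paper we determine the
many-to-one property of all mappings that are monomial on each coset of a
subgroup of $\fqs$.

\subsection{The progress of many-to-one cyclotomic mappings}

Following \cite{ZDZYW}, a mapping $f$ on a finite set $A$ is \emph{$m$-to-$1$}
if $\lfloor\#A/m\rfloor$ distinct values have exactly $m$ preimages each. The
other $\#A\bmod m$ elements of $A$ are called \emph{exceptional}. As in
\cite{ZZDZW}, we regard this condition as satisfied when $\#A<m$. Let $U_n$ be
the subgroup of order $n$ of $\fqs$. The main theorem of \cite{ZDZYW} reads as
follows.

\begin{thmA}[\cite{ZDZYW}]
Let $q-1=\ell s$, $m_1=(r,s)$ and $g(x)=x^{r/m_1}h(x)^{s/m_1}$. Suppose that
$h\in\fq[x]$ has no roots in $U_\ell$ and that $1\le m\le\ell m_1$. Put
$m_2=m/m_1$. Then $x^rh(x^s)$ is $m$-to-$1$ on $\fqs$ if and only if
$m_1\mid m$, $g$ is $m_2$-to-$1$ on $U_\ell$, and $s(\ell\bmod m_2)<m$.
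\end{thmA}

Let $\xi$ be a primitive element of $\fq$ and $C_i=\xi^iU_s$. A
\emph{generalized cyclotomic mapping of index $\ell$} \cite{Wang,BW} is given
on $\fqs$ by
\begin{equation}\label{eq:f}
 f(x)=a_ix^{r_i}\qquad(x\in C_i,\ 0\le i\le\ell-1),
\end{equation}
where $a_i\in\fq$ and the $r_i$ are positive integers. The polynomials
$x^rh(x^s)$ correspond to $r_0=\dots=r_{\ell-1}$. For nonzero $a_i$, the
$m$-to-$1$ property of \eqref{eq:f} is known in the following cases.
\begin{itemize}
\item Wang \cite{Wang} settled $m=1$ for every $\ell$.
\item Zheng, Zhang, Zha, Zeng and Wang \cite{ZZZZW} settled $m=2$ for
every~$\ell$, and every $m$ for $\ell\le3$. For $\ell=3$ their answer has six
cases.
\item The same paper extends Theorem~A to the case where all $(r_i,s)$ are
equal.
\end{itemize}
When the $(r_i,s)$ are equal, any two images $f(C_i)$ coincide or are disjoint,
and this is what allows the reduction to $U_\ell$. In general the images
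overlap partially, like the classes of a covering system of congruences. To our
knowledge the general problem has remained open, even for $\ell=4$.

\subsection{The contribution of the paper}

Section~\ref{sec:moment} gives a criterion for a mapping glued from uniform
pieces. It shows that the $m$-to-$1$ property is decided by the intersections
of at most three images at a time, even when there are exceptional elements.

Section~\ref{sec:main} contains our main result, Theorem~\ref{thm:main}. It is
a necessary and sufficient condition for \eqref{eq:f} to be $m$-to-$1$, with no
hypothesis on $q$, $\ell$, $m$, $a_i$ or $r_i$. Theorem~\ref{thm:xrh} removes
both restrictions from Theorem~A.

The remaining sections describe the mappings that satisfy this condition.
Section~\ref{sec:gap} proves optimal bounds, beyond which $m$ must divide
$q-1$. When $m\mid q-1$, Section~\ref{sec:div} determines the shape of the
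image. Section~\ref{sec:rec} then constructs all the mappings recursively from
those of Theorem~A when $m\le34$, and shows that $34$ is best possible.

\subsection{Notation}

We write $(a,b)$ for a greatest common divisor, $[a,b,c]$ for a least common
multiple, $\Z_n$ for $\Z/n\Z$, and $\one_B$ for the indicator function of a set
$B$. For a mapping $f$ on $A$ and a positive integer $m$, put
\[
 N(y)=\#f^{-1}(y),\qquad Y=\{y:N(y)\notin\{0,m\}\},\qquad
 e_m(f)=\sum_{y\in Y}N(y).
\]
Exactly $(\#A-e_m(f))/m$ values have $m$ preimages. Hence
$e_m(f)\equiv\#A\pmod m$, and
\begin{equation}\label{eq:e}
 f\text{ is $m$-to-$1$}\iff e_m(f)<m\iff e_m(f)=\#A\bmod m.
\end{equation}
In this case $N(y)\le m$ for all $y$.

\section{A moment criterion for $m$-to-$1$ mappings}\label{sec:moment}

Moments of $N$ are a familiar tool in the study of image sets; see for example
\cite{KKK}. We use the first two moments on each piece separately.

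\begin{theorem}\label{thm:moment}
Let a finite set $A$ be partitioned into nonempty sets $A_i$, and let $f$ be a
mapping on $A$. Suppose that each element of $B_i=f(A_i)$ has exactly $d_i$
preimages in $A_i$. For $1\le m\le\#A$, put
\[
 \mu_i=\sum_jd_j\frac{\#(B_i\cap B_j)}{\#B_i},\qquad
 \tau_i=\sum_{j,k}d_jd_k\frac{\#(B_i\cap B_j\cap B_k)}{\#B_i},\qquad
 \sigma_i=m^2-2m\mu_i+\tau_i.
\]
Then $f$ is $m$-to-$1$ on $A$ if and only if
\begin{equation}\label{eq:moment}
 \sum_{i:\,\sigma_i\ne0}\max\Big\{d_i,\ \frac{\#A_i\,(m-\mu_i)^2}{\sigma_i}\Big\}
 \le\#A\bmod m.
\end{equation}
If this holds, then $m=\max_i\mu_i$.
\end{theorem}

\begin{proof}
Put $\rho=\#A\bmod m$, $\theta=m-N$ and $Y_i=Y\cap B_i$. Since
$N=\sum_jd_j\one_{B_j}$, the numbers $\mu_i$ and $\tau_i$ are the means of $N$
and $N^2$ on $B_i$. Hence
\[
 (m-\mu_i)\,\#B_i=\sum_{y\in Y_i}\theta(y),\qquad
 \sigma_i\,\#B_i=\sum_{y\in Y_i}\theta(y)^2.
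\]
So $J=\{i:\sigma_i\ne0\}$ is the set of $i$ with $Y_i\ne\varnothing$. For
$i\in J$ let
\[
 \kappa_i=\Big(\sum_{y\in Y_i}\theta(y)\Big)^2\Big/\sum_{y\in Y_i}\theta(y)^2.
\]
Let $Q$ be the left side of \eqref{eq:moment}. As $\#A_i=d_i\#B_i$, we have
\[
 Q=\sum_{i\in J}d_i\max\{1,\kappa_i\},\qquad e_m(f)=\sum_{i\in J}d_i\,\#Y_i.
\]
The Cauchy--Schwarz inequality gives $\kappa_i\le\#Y_i$, so $Q\le e_m(f)$. By
\eqref{eq:e}, this proves the necessity.

Conversely, assume $Q\le\rho$. Then $D=\sum_{i\in J}d_i\le Q<m$. If $y\in Y$,
every $i$ with $y\in B_i$ lies in $J$, so $0<N(y)\le D<m$. Thus $0<\theta<m$ on
$Y$, and therefore
\begin{equation}\label{eq:kappa}
 \kappa_i\ge\sum_{y\in Y_i}\theta(y)\Big/\max_{y\in Y_i}\theta(y)\ge1
 \qquad(i\in J).
\end{equation}

We claim that at most one $y\in Y$ has $\theta(y)<m/2$. Otherwise, let $y_1$
and $y_2$ be distinct elements of $Y$ with the two smallest values
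$\theta_1\le\theta_2<m/2$ of $\theta$. Suppose that $y_1,y_2\in B_i$. If
$Y_i=\{y_1,y_2\}$, then \eqref{eq:kappa} gives $\kappa_i\ge1+\theta_1/\theta_2$.
If not, the maximum in \eqref{eq:kappa} is attained at a third element, so
$\kappa_i\ge1+(\theta_1+\theta_2)/m$. In both cases $\kappa_i\ge1+2\theta_1/m$.
Let $D'$ be the sum of $d_i$ over these $i$. Then $D'\le N(y_2)$ and
$D\ge N(y_1)+N(y_2)-D'$. Since $2\theta_1<m$ and $N(y_2)>m/2$, we obtain
\[
 Q\ge D+\frac{2\theta_1}{m}D'\ge N(y_1)+\frac{2\theta_1}{m}N(y_2)
 >N(y_1)+\theta_1=m.
\]
This contradiction proves the claim.

In the quotient in \eqref{eq:kappa}, an element attaining the maximum
contributes $1$. By the claim, all the other elements but at most one contribute
at least $1/2$ each. Hence $\kappa_i\ge\#Y_i/2$, and
\[
 e_m(f)\le2Q\le2\rho<\rho+m.
\]
Since $e_m(f)\equiv\rho\pmod m$, it follows that $e_m(f)=\rho$. So $f$ is
$m$-to-$1$.

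Finally, $N\le m$ gives $\mu_i\le m$ for all $i$. Some value has $m>D$
preimages, so it lies in a set $B_i$ with $i\notin J$. For this $i$ we have
$\mu_i=m$.
\end{proof}

\begin{remark}
The hypotheses of \cite[Construction~2]{ZDZYW} force the $d_i$ to be equal and
any two of the $B_i$ to be equal or disjoint. Then $\sigma_i=(m-\mu_i)^2$, and
the left side of \eqref{eq:moment} is simply $e_m(f)$. Theorem~\ref{thm:moment}
needs neither property.
\end{remark}

\section{$m$-to-$1$ generalized cyclotomic mappings}\label{sec:main}

From now on $q-1=\ell s$, $1\le m\le q-1$, $f$ is as in \eqref{eq:f}, and
$B_i=f(C_i)$. Put
\[
 b_i=a_i\xi^{ir_i},\qquad
 d_i=\begin{cases}(r_i,s)&\text{if }a_i\ne0,\\ s&\text{if }a_i=0.\end{cases}
\]
Write $i\sim j$ if $b_i^{s/(d_i,d_j)}=b_j^{s/(d_i,d_j)}$. This relation is
reflexive and symmetric, but need not be transitive. For nonzero coefficients,
the first two parts of the next lemma are in \cite[Section~2]{ZZZZW}.

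\begin{lemma}\label{lem:images}
\begin{enumerate}
\item $B_i=b_iU_{s/d_i}$, and each element of $B_i$ has $d_i$ preimages in
$C_i$.
\item $B_i\cap B_j\ne\varnothing$ if and only if $i\sim j$.
\item If $i\sim j$, $j\sim k$ and $k\sim i$, then
$\#(B_i\cap B_j\cap B_k)=s/[d_i,d_j,d_k]$.
\end{enumerate}
\end{lemma}

\begin{proof}
If $a_i=0$, then $B_i=\{0\}$, and $i\sim j$ means $a_j=0$. The assertions
involving $i$ are then clear. So let the coefficients be nonzero. Part 1)
follows from $f(\xi^iu)=b_iu^{r_i}$ for $u\in U_s$. Part 2) follows from
$U_{s/d_i}U_{s/d_j}=U_{s/(d_i,d_j)}$. By the Chinese remainder theorem, pairwise
intersecting cosets in a finite cyclic group have a common element. So the
intersection in 3) is a coset of $U_{s/[d_i,d_j,d_k]}$.
\end{proof}

We can now state the main theorem.

\begin{theorem}\label{thm:main}
For $0\le i\le\ell-1$, put
\[
 \mu_i=\sum_{j\sim i}(d_i,d_j),\qquad
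 \sigma_i=m^2-2m\mu_i+\sum_{j,k}\frac{d_id_jd_k}{[d_i,d_j,d_k]},
\]
where the last sum is over the ordered pairs of not necessarily distinct
indices with $i\sim j$, $j\sim k$ and $k\sim i$. Then $f$ is $m$-to-$1$ on
$\fqs$ if and only if
\begin{equation}\label{eq:main}
 \sum_{i:\,\sigma_i\ne0}\max\Big\{d_i,\ \frac{s(m-\mu_i)^2}{\sigma_i}\Big\}
 \le(q-1)\bmod m.
\end{equation}
The only $m$ for which this can hold is $\max_i\mu_i$.
\end{theorem}

\begin{proof}
Apply Theorem~\ref{thm:moment} with $A_i=C_i$. By Lemma~\ref{lem:images}, we
have $\#B_i=s/d_i$, and the nonempty intersections have sizes $s/[d_i,d_j]$ and
$s/[d_i,d_j,d_k]$. This gives the stated $\mu_i$ and $\sigma_i$.
\end{proof}

Given the $b_i$ and $r_i$, the test \eqref{eq:main} takes $O(\ell^2)$
exponentiations in $\fq$ and $O(\ell^3)$ arithmetic and gcd operations. It needs
no discrete logarithms and no factorization of $s$. To treat all of $\fq$, apply
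Theorem~\ref{thm:moment} with the extra piece $\{0\}$.

We call the multiset $\{B_0,\dots,B_{\ell-1}\}$ the \emph{image system} of $f$.
It determines $N$. Any $\ell$ cosets in $\fqs$ of subgroups of $U_s$ form an
image system: to get $B_i=bU_{s/d}$, take $r_i=d$ and $a_i=b\xi^{-id}$. We
identify a coset $\gamma U_s$ with $\Z_s$ by $c\mapsto\gamma\xi^{\ell c}$. Each
$B_i\subseteq\gamma U_s$ then becomes a residue class $c_i$ modulo $d_i$, and
$N(c)$ is the sum of the moduli of the classes containing $c$.

\begin{example}
Let $\ell=2$, $0\sim1$, $d_0\mid d_1$, $d_0<d_1$ and $m=d_0+d_1$. Then
$\sigma_1=0$, $\mu_0=2d_0$ and $\sigma_0=d_1(d_1-d_0)$. The left side of
\eqref{eq:main} is $s(d_1-d_0)/d_1$, the quantity found for two branches in
\cite{ZZZZW}.
\end{example}

\begin{example}
The numbers $\mu_i$ alone do not suffice. Let $q=19$, $\ell=3$, $B_0=B_1=U_3$
and $B_2=U_2$. Then all $\mu_i=5$, but the nonzero values of $N$ are $7,4,4,3$.
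\end{example}

For equal exponents we obtain Theorem~A without its restrictions.

\begin{theorem}\label{thm:xrh}
Let $f(x)=x^rh(x^s)$ with any $h\in\fq[x]$, and let $m_1$, $m_2$, $g$ be as in
Theorem~A. Put $V=\{\alpha\in U_\ell:h(\alpha)\ne0\}$ and $z=\ell-\#V$. Let
$z'=0$ if $m=zs$, and $z'=z$ otherwise. Then $f$ is $m$-to-$1$ on $\fqs$ if and
only if $m_1\mid m$, $g$ is $m_2$-to-$1$ on $V$, and
\[
 s\big(z'+(\#V\bmod m_2)\big)<m.
\]
\end{theorem}

\begin{proof}
Put $s_1=s/m_1$. For $\alpha\in V$, Lemma~\ref{lem:images} shows that $f$ maps
$\{x:x^s=\alpha\}$ onto $\{y:y^{s_1}=g(\alpha)\}$, with $m_1$ preimages for each
value. Thus $N(0)=zs$, and $N(y)=m_1\#\{\alpha\in V:g(\alpha)=y^{s_1}\}$ for
$y\ne0$. If $m_1\nmid m$, no value has $m$ preimages. If $m_1\mid m$, then
\[
 e_m(f)=s\big(z'+e_{m_2}(g|_V)\big).
\]
If this is less than $m$, then $e_{m_2}(g|_V)<m/s\le m_2$. Both implications now
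follow from \eqref{eq:e}, applied to $f$ and to $g|_V$.
\end{proof}

\section{Optimal bounds for the exceptional set}\label{sec:gap}

For $x^rh(x^s)$ the number of exceptional elements is a multiple of $s$, so
they occur only if $s<m$. With unequal exponents they survive longer. We now
find the exact threshold. The Vandermonde step in the following lemma is
classical for periodic maps; see \cite{Sun}.

\begin{lemma}\label{lem:sparse}
Let $F\colon\Z_s\to\Z$ be an integer combination of indicator functions of
residue classes, whose moduli divide $s$ and are at most $d^*$. Suppose that
$F\equiv\epsilon\pmod m$, where $\epsilon\colon\Z_s\to\Z$ is nonzero at exactly
$n\ge1$ points and $\sum_c|\epsilon(c)|<m$. Then $s\le nd^*$.
\end{lemma}

\begin{proof}
Let $\zeta$ be a primitive complex $s$-th root of unity. A Vandermonde
determinant shows that $\sum_c\epsilon(c)\eta^c\ne0$ for some $\eta=\zeta^k$
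with $1\le k\le n$. The order $t$ of $\eta$ is at least $s/n$. It therefore
suffices to show that $t$ divides one of the moduli. Suppose it does not.

For a function $G$ on $\Z_s$ and $c\in\Z_t$, put
\[
 \bar G(c)=\sum_{y\equiv c\ (\mathrm{mod}\ t)}G(y),\qquad
 \Delta G(c)=\sum_{\Pi}(-1)^{\#\Pi}\,\bar G\Big(c+\sum_{p\in\Pi}\frac tp\Big),
\]
where $\Pi$ runs over the sets of prime divisors of $t$. Let $G$ be the
indicator function of a class modulo $d$, where $t\nmid d$. Then $\bar G$ has
period $(d,t)$, which divides some $t/p$. So $\Delta G=0$. Hence $\Delta F=0$,
and $m\mid\Delta\epsilon(c)$ for all $c$.

The numbers $\sum_{p\in\Pi}t/p$ are distinct modulo $t$. Indeed, if $p$ lies in
just one of two sets, the two numbers differ modulo the largest power of $p$
dividing $t$. Therefore $|\Delta\epsilon(c)|\le\sum_y|\epsilon(y)|<m$, and so
$\Delta\epsilon=0$. But
\[
 \sum_{c\in\Z_t}\Delta\epsilon(c)\eta^c
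 =\prod_{p\mid t}(1-\eta^{-t/p})\sum_{y\in\Z_s}\epsilon(y)\eta^y\ne0,
\]
a contradiction.
\end{proof}

\begin{theorem}\label{thm:gap}
Suppose that $f$ is $m$-to-$1$ on $\fqs$ and that $\rho=(q-1)\bmod m$ is not
zero. Then $\ell\ge2$, and
\[
 \text{\upshape(a)}\ \ s\le(m-1)\rho,\qquad
 \text{\upshape(b)}\ \ s\le\ell\rho,\qquad
 \text{\upshape(c)}\ \ s\le\frac{\ell^2m}{\ell+1}.
\]
\end{theorem}

\begin{proof}
We have $e_m(f)=\rho$, so $Y\ne\varnothing$. If some $B_i\subseteq Y$, then
$s\le\rho<m$. This forces $\ell\ge2$, and (a), (b), (c) follow. So assume that
every $B_i$ contains a value with $m$ preimages. In particular $0\notin Y$.

Choose a connected component $K$ of the graph $\sim$ such that
$T=\bigcup_{i\in K}B_i$ meets $Y$. Then $T$ lies in one coset of $U_s$, and
$N\one_T=\sum_{i\in K}d_i\one_{B_i}$. Since $N$ is not constant on $T$, we have
$\ell\ge\#K\ge2$. Let $d=d_j$ be the smallest $d_i$ with $i\in K$, and let
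$n=\#(Y\cap T)$. Then
\[
 nd\le\rho<m.
\]
Each $B_i$ with $i\in K$ meets another one, and $N\le m$. So $d_i\le m-d$ for
$i\in K$. Lemma~\ref{lem:sparse}, with $F=N\one_T$ and
$\epsilon=N\one_{Y\cap T}$, gives
\begin{equation}\label{eq:sn}
 s\le n(m-d).
\end{equation}
This implies (a). Put $\lambda=m/d$.

\emph{Case 1: $\lambda\le\ell+1$.} Then $m-d\le\ell d$, so \eqref{eq:sn} gives
(b). Also $n\le\ell$ and $m-d\le\ell m/(\ell+1)$, so \eqref{eq:sn} gives (c).

\emph{Case 2: $\lambda>\ell+1$.} The sum of $m-N$ over $B_j$ equals
$(s/d)(m-\mu_j)$. It has at most $n$ nonzero terms, each at most $m-d$. Since
$\mu_j\le\ell d$, we get
\begin{equation}\label{eq:case2}
 s\le nd\,\frac{\lambda-1}{\lambda-\mu_j/d}
  \le nd\,\frac{\lambda-1}{\lambda-\ell}\le\ell\rho,
\end{equation}
which is (b). If $d\mid m$, then $n\le\lambda-1$, and \eqref{eq:case2} gives
\[
 \frac sm\le\frac{(\lambda-1)^2}{\lambda(\lambda-\ell)}
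 =1+\frac{\ell-2+1/\lambda}{\lambda-\ell}.
\]
The right side decreases in $\lambda$ and equals $\ell^2/(\ell+1)$ at
$\lambda=\ell+1$. So (c) holds. If $d\nmid m$, recall that $B_j$ contains a value
with $m$ preimages. Thus $d\nmid d_i$ for some $i\sim j$, and
$\mu_j\le(\ell-\frac12)d$. Now \eqref{eq:case2} gives
\[
 \frac sm<\frac{\lambda-1}{\lambda-\ell+\frac12}\le\frac{2\ell}3
 \le\frac{\ell^2}{\ell+1}.\qedhere
\]
\end{proof}

The monomial $x^m$ is $m$-to-$1$ when $m\mid q-1$. Hence we have the next
result.

\begin{corollary}\label{cor:exist}
If $s>\min\{(m-1)^2,\ \ell^2m/(\ell+1)\}$, then an $m$-to-$1$ generalized
cyclotomic mapping of index $\ell$ exists on $\fqs$ if and only if $m\mid q-1$.
\end{corollary}

All three bounds are attained.

\begin{example}
Let $\ell\ge2$ and let $q=\ell^3d+1$ be a prime power. By Dirichlet's theorem
there are infinitely many such $d$. Here $s=\ell^2d$. Let $B_0=U_{\ell^2}$, and
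let $B_1,\dots,B_{\ell-1}$ be distinct cosets of $U_\ell$ in $B_0$. Then
$N=(\ell+1)d$ on these cosets, and $N=d$ on the remaining one. So $f$ is
$m$-to-$1$ with $m=(\ell+1)d$ and $\rho=\ell d$. Equality holds in (b) and (c).
\end{example}

\begin{example}
Let $m\ge2$ be a prime power, $q$ a power of $m^{m-1}$, and $s=(m-1)^2$. Then
$s\mid q-1$, and $\ell=m-1+km$ for some $k\ge0$. Take $U_s$, $m-2$ distinct
cosets of $U_{m-1}$ in $U_s$, and $m$ copies of each of $k$ other cosets of
$U_s$. Then $f$ is $m$-to-$1$ with $\rho=m-1$, and equality holds in (a).
\end{example}

\section{The case $m\mid q-1$}\label{sec:div}

In this section and the next, we assume $m\mid q-1$ and put
\[
 m_0=(m,s),\qquad s_0=s/m_0,\qquad\bar m=m/m_0.
\]
Note that $\bar m\mid\ell$. Now $f$ is $m$-to-$1$ exactly when $N$ takes no
values other than $0$ and $m$. Although the individual images overlap, a
reduction by a power map, as in Theorem~A, is still possible for their union.

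\begin{theorem}\label{thm:div}
The mapping $f$ is $m$-to-$1$ on $\fqs$ if and only if
\[
 \#\{f(x)^{s_0}:x\in\fqs\}=\ell/\bar m\qquad\text{and}\qquad
 \sum_{i=0}^{\ell-1}\mu_i=\ell m.
\]
In this case $f(\fqs)$ is invariant under multiplication by $U_{s_0}$.
\end{theorem}

\begin{proof}
Let $I=f(\fqs)$, and suppose that $f$ is $m$-to-$1$. Then all $\mu_i=m$, and
$\#I=s_0\ell/\bar m$. If $0\in I$, then $s$ divides $N(0)=m$. So $s_0=1$, and we
are done. Let $0\notin I$. Let $p^a$ be the largest power of a prime $p$
dividing $s_0$, with $a\ge1$, and let $\nu$ be the $p$-adic valuation. Then
$\nu(m)=\nu(s)-a$. For $y\in I$ we have $m=\sum_{i:\,y\in B_i}d_i$, so some
$B_i\ni y$ has $\nu(d_i)\le\nu(m)$. Thus $p^a\mid s/d_i$, and
$yU_{p^a}\subseteq B_i\subseteq I$. As $p$ is arbitrary, $I$ is a union of cosets
of $U_{s_0}$. This gives the first equality.

Conversely, the two equalities give $\#I\le(q-1)/m$ and
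$\sum_yN(y)^2=s\sum_i\mu_i=m(q-1)$. Therefore
\[
 \sum_{y\in I}(N(y)-m)^2=m^2\,\#I-m(q-1)\le0,
\]
and $N=m$ on $I$.
\end{proof}

\begin{corollary}
If $f$ is $m$-to-$1$, then each $d_i/m$ is a fraction in $(0,1]$ with
denominator at most $\ell$.
\end{corollary}

\begin{proof}
The set $\{y^{s_0}:y\in B_i\}$ has $m_0/(m_0,d_i)$ elements, so this number is at
most $\ell/\bar m$. Since $(m_0,d_i)=(m,d_i)$, we get $m/(m,d_i)\le\ell$. Also
$d_i\le m$.
\end{proof}

\section{Recursive construction of $m$-to-$1$ mappings}\label{sec:rec}

We now assume also that all $a_i\ne0$. We view an image system as a multiset of
residue classes on the cosets of $U_s$, as in Section~\ref{sec:main}.

\begin{definition}
Let $p$ be a prime with $pd\mid s$. \emph{Splitting by $p$} replaces $p$ copies
of a class modulo $d$ by its $p$ subclasses modulo $pd$. \emph{Merging by $p$}
is the inverse operation. Two systems are \emph{equivalent} if they are joined
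by a sequence of these operations. A system is \emph{standard} if each member
has modulus $m_0$ and occurs exactly $\bar m$ times.
\end{definition}

Both operations preserve $N$ and the number of members. The standard systems are
the image systems of the $m$-to-$1$ mappings $x^{m_0}h(x^s)$ given by Theorem~A.
So every system equivalent to a standard one yields $m$-to-$1$ mappings. We ask
when there are no others.

The question is modelled on the theory of exact covering systems. Such a system
is obtained by repeated splitting if each modulus has at most two prime factors
\cite{Schnabel}, but not in general \cite{Schnabel,KS}. Here and below prime
factors are counted without multiplicity. Our classes are weighted and may
overlap, but the merging argument in Step~1 below is borrowed from that theory.
It rests on the following result, which goes back to de Bruijn.

\begin{lemma}[{\cite[Corollary~3.4]{LL}}]\label{lem:LL}
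Let $n>1$ have at most two prime factors, and let $\eta$ be a primitive complex
$n$-th root of unity. If a nonempty sum $\sum_i\eta^{c_i}$ vanishes, then for
some $c$ and some prime $p\mid n$, all of $c,c+n/p,\dots,c+(p-1)n/p$ occur among
the $c_i$ modulo $n$.
\end{lemma}

\begin{lemma}\label{lem:split}
Let $n\mid s$ have at most two prime factors. Suppose that a multiset of classes
in $\Z_s$ has all its moduli dividing $n$, and that $N\equiv0\pmod n$. Then it
is equivalent to one in which all moduli equal $n$.
\end{lemma}

\begin{proof}
Write $n=p^a\bar p^{\,b}$ with distinct primes $p,\bar p$ and $a,b\ge0$. Let
$\alpha$ be the least exponent of $p$ in a modulus, and suppose $\alpha<a$. Let
$\mathcal F$ consist of the members whose moduli have the form
$p^\alpha\bar p^{\,\beta}$. Any two of them are nested or disjoint. Merge by
$\bar p$ within $\mathcal F$ as long as possible.

Take $B\in\mathcal F$. If $\beta<b$, one of its $\bar p$ subclasses at the next
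level is not in $\mathcal F$. Repeating this inside that subclass, we find a
point of $B$ lying in no smaller member of $\mathcal F$. At this point the
congruence $N\equiv0\pmod{p^{\alpha+1}}$ shows that the moduli of the members of
$\mathcal F$ containing $B$ add up to a multiple of $p^{\alpha+1}$. By induction
on the modulus, each $B\in\mathcal F$ has multiplicity divisible by $p$. So we
can split all of $\mathcal F$ by $p$, which increases $\alpha$.

Eventually all moduli have the form $p^a\bar p^{\,\beta}$. If the least $\beta$
is smaller than $b$, then $N\equiv0\pmod{\bar p^{\,\beta+1}}$ shows that each
class with this modulus has multiplicity divisible by $\bar p$. Split all these
classes by $\bar p$, and repeat.
\end{proof}

\begin{theorem}\label{thm:rec}
Let $m\mid q-1$ and let all $a_i\ne0$. Suppose that $m\le34$, or that $s$ has at
most two prime factors. Then $f$ is $m$-to-$1$ on $\fqs$ if and only if its
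image system is equivalent to a standard one.
\end{theorem}

\begin{proof}
The sufficiency is clear. Let $f$ be $m$-to-$1$. We work on one coset of $U_s$
at a time. Since $N\in\{0,m\}$, it is enough to make all moduli equal to $m_0$.

By Theorem~\ref{thm:div}, $N$ has period $m_0$ on $\Z_s$. Let $n\mid s$ and
$n\nmid m_0$, and let $\eta$ be any primitive $n$-th root of unity. Then
$\sum_cN(c)\eta^c=0$, that is,
\begin{equation}\label{eq:vanish}
 \sum_{i:\,n\mid d_i}\eta^{c_i}=0.
\end{equation}
This is a case of \cite[Theorem~1.3]{Sun}. It holds in every equivalent system.

When $30\mid s$, we denote the residues modulo $2$, $3$, $5$ by $u$, $v$, $w$.
For $d\mid30$ we write $k_d$ for the multiplicity of a class modulo $d$, as a
function of the relevant residues.

\emph{Step 1: all moduli can be made to divide $m_0$.} Choose an equivalent
system with $\sum d_i$ minimal. No merging is possible in it. Suppose that some
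modulus does not divide $m_0$, and let $n$ be any such modulus that is maximal
under divisibility. By \eqref{eq:vanish} and Lemma~\ref{lem:LL}, $n$ has at least
three prime factors. Since $n\mid s$ and $n\le m$, the hypothesis gives $n=30$.
As $30\nmid m_0$, we have $31\le m\le34$. Hence every modulus divides $30$ or
$m_0$, and neither $10$ nor $15$ divides $m_0$.

Call a function of two coordinates \emph{additive} if it is the sum of a
function of each. This holds when its Fourier coefficients vanish at all
characters that are nontrivial in both coordinates. So \eqref{eq:vanish}, for
$n=30$, $15$ and $10$, shows that the functions
\begin{equation}\label{eq:additive}
 k_{30}(0,v,w)-k_{30}(1,v,w),\qquad
 k_{15}(v,w)+\sum_uk_{30}(u,v,w),\qquad
 k_{10}(u,w)+\sum_vk_{30}(u,v,w)
\end{equation}
are additive.

We have $k_{30}\le1$, because $m<60$. Since no merging by $2$ is possible,
$k_{30}(0,\cdot,\cdot)$ and $k_{30}(1,\cdot,\cdot)$ are the positive and negative
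parts of the first function in \eqref{eq:additive}. This function is nonzero,
with values in $\{-1,0,1\}$. It depends on both $v$ and $w$, since otherwise we
could merge by $3$ or by $5$. Thus each of its two summands takes exactly two
values, which differ by $1$. So there are partitions $\Z_3=P_0\cup P_1$ and
$\Z_5=R_0\cup R_1$ into nonempty sets such that $k_{30}=1$ exactly on
\[
 (\{0\}\times P_0\times R_1)\cup(\{1\}\times P_1\times R_0).
\]
No member modulo $10$ or $15$ meets this set, because $m<40$. For $v_i\in P_i$
and $w_i\in R_i$, the additivity of the other two functions therefore gives
\[
 k_{15}(v_0,w_0)+k_{15}(v_1,w_1)=2,\qquad k_{10}(0,w_0)+k_{10}(1,w_1)=3.
\]
The first equation shows that $k_{15}$ is constant on $P_0\times R_0$ and on
$P_1\times R_1$. If both constants are $1$, then $N\ge15+20=35$ at
$(0,v_0,w_0)$ or at $(1,v_1,w_1)$, which is impossible. By symmetry we may assume
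$k_{15}=2$ on $P_0\times R_0$. Split these classes by $2$. The members modulo
$30$ then form the set
\[
 (\{0\}\times P_0\times\Z_5)\cup(\{1\}\times\Z_3\times R_0),
\]
and they can be merged into classes modulo $6$ and $10$. We have replaced members
with moduli at least $15$ by equally many with moduli at most $10$. This
contradicts the minimality of $\sum d_i$.

\emph{Step 2: all moduli can be made equal to $m_0$.} If $m_0$ has at most two
prime factors, apply Lemma~\ref{lem:split}. Otherwise $m=m_0=30$. Split as long
as possible, keeping the moduli divisors of $30$. Then
\[
 k_1,k_3,k_5,k_{15}\le1,\qquad k_2,k_{10}\le2,\qquad k_6\le4.
\]
Reducing $N=\sum_{d\mid30}dk_d$ modulo $2$, $3$ and $5$ gives
\begin{equation}\label{eq:k}
 k_{15}=(k_1+k_3+k_5)\bmod2,\qquad
 k_{10}=(k_2+k_5-k_1)\bmod3,\qquad
 k_6=(3k_2+2k_3-k_1)\bmod5.
\end{equation}
Suppose that none of $k_2(u)$, $k_3(v)$, $k_5(w)$ is constant. Then $k_2$ takes
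the value $1$ or $2$, while $k_3$ and $k_5$ take both values $0$ and $1$. So at
some point $(k_1,k_2,k_3,k_5)$ is one of
\[
 (0,1,0,1),\qquad(0,2,1,0),\qquad(1,1,1,1),\qquad(1,2,1,1).
\]
By \eqref{eq:k}, the sum $15k_{15}+10k_{10}+6k_6$ is there $53$, $53$, $49$ or
$47$, respectively. This contradicts $N\le30$.

Hence $k_p$ is constant for some $p\in\{2,3,5\}$. By \eqref{eq:k}, whenever
$p\mid d$ and $d<30$, the function $k_d$ does not depend on the residue modulo
$p$. Merge all these classes by $p$. Every modulus now equals $30$ or divides
$30/p$. The members of the second kind contribute a multiple of $30$ to $N$ at
each point. By Lemma~\ref{lem:split}, we can make their moduli equal to $30/p$.
Their multiplicities are then divisible by $p$, and splitting by $p$ completes
the proof.
\end{proof}

By Corollary~\ref{cor:exist}, the assumption $m\mid q-1$ is automatic for an
$m$-to-$1$ mapping when $s>(m-1)^2$. The next result shows that ``$34$'' cannot
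be replaced by ``$35$'' in Theorem~\ref{thm:rec}, nor ``two'' by ``three''.

\begin{theorem}\label{thm:35}
Let $q=1051$, $\ell=35$ and $s=30$. There is a $35$-to-$1$ generalized cyclotomic
mapping on $\fqs$ whose image system is not standard and admits no splitting or
merging.
\end{theorem}

\begin{proof}
Identify $U_{30}$ with $\Z_{30}$, and take the following $35$ classes.
\[
\begin{array}{c|l}
\text{modulus}&\text{residues, with multiplicity}\\\hline
2&0\\
3&0\\
5&0\\
6&2,2,2,3,3,4,4,4\\
10&0,1,1,3,3,7,7,9,9\\
15&0,1,2,4,7,8,11,13,14\\
30&5,6,12,18,24,25
\end{array}
\]
The value $N(c)$ depends only on $(c,30)$:
\[
\begin{array}{c|l||c|l}
(c,30)&N(c)&(c,30)&N(c)\\\hline
1&20+15&6&2+3+30\\
2&2+18+15&10&2+5+18+10\\
3&3+12+20&15&3+5+12+15\\
5&5+30&30&2+3+5+10+15
\end{array}
\]
Every entry equals $35$, so any mapping with this image system is $35$-to-$1$.
The multiplicity of each class modulo $d$ is smaller than every prime dividing
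$30/d$. Hence no splitting is possible. For each $d$ and each prime $p\mid d$,
the list for modulus $d$ contains no full progression
$c,c+d/p,\dots,c+(p-1)d/p$. Hence no merging is possible.
\end{proof}

The six classes modulo $30$ form the well-known asymmetric vanishing sum of
$30$-th roots of unity \cite[Example~2.5]{LL}. The same sum underlies the
irreducible exact covering systems in \cite{KS}.

\section*{Conclusions}

Theorem~\ref{thm:main} decides the $m$-to-$1$ property of every generalized
cyclotomic mapping, and Theorem~\ref{thm:gap} gives the optimal threshold for
the existence of exceptional elements. When $m\mid q-1$, splitting and merging
generate all such mappings with nonzero coefficients from those of Theorem~A for
$m\le34$, but not for $m=35$. We do not give a set of generating operations
valid for all $m$, or for mappings with exceptional elements. Those mappings are
characterized by \eqref{eq:main}, but are not listed.

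\begin{thebibliography}{99}
\bibitem{AGW} A. Akbary, D. Ghioca, and Q. Wang, ``On constructing permutations
of finite fields,'' \emph{Finite Fields Appl.}, vol.~17, pp.~51--67, 2011.
\bibitem{BW} A. Bors and Q. Wang, ``Generalized cyclotomic mappings: Switching
between polynomial, cyclotomic, and wreath product form,'' \emph{Commun. Math.
Res.}, vol.~38, pp.~246--318, 2022.
\bibitem{KS} S. Kadosh and O. Schnabel, ``Prime factorization and the structure
of exact covering systems,'' arXiv:2611.39050.
\bibitem{KKK} L. K\"olsch, B. Kriepke, and G. M. Kyureghyan, ``Image sets of
perfectly nonlinear maps,'' \emph{Des. Codes Cryptogr.}, vol.~91, pp.~1--27,
2023.
\bibitem{LL} T. Y. Lam and K. H. Leung, ``On vanishing sums of roots of
unity,'' \emph{J. Algebra}, vol.~224, pp.~91--109, 2000.
\bibitem{MQ} S. Mesnager and L. Qu, ``On two-to-one mappings over finite
fields,'' \emph{IEEE Trans. Inf. Theory}, vol.~65, pp.~7884--7895, 2019.
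\bibitem{Niu} T. Niu, K. Li, L. Qu, and C. Li, ``Characterizations and
constructions of $n$-to-$1$ mappings over finite fields,'' \emph{Finite Fields
Appl.}, vol.~85, 102126, 2023.
\bibitem{Schnabel} O. Schnabel, ``On the reducibility of exact covering
systems,'' arXiv:1402.3957.
\bibitem{Sun} Z.-W. Sun, ``Arithmetic properties of periodic maps,''
\emph{Math. Res. Lett.}, vol.~11, pp.~187--196, 2004.
\bibitem{WL} D. Wan and R. Lidl, ``Permutation polynomials of the form
$x^rf(x^{(q-1)/d})$ and their group structure,'' \emph{Monatsh. Math.},
vol.~112, pp.~149--163, 1991.
\bibitem{Wang} Q. Wang, ``Cyclotomy and permutation polynomials of large
indices,'' \emph{Finite Fields Appl.}, vol.~22, pp.~57--69, 2013.
\bibitem{ZDZYW} Y. Zheng, Y. Ding, M. Zhang, P. Yuan, and Q. Wang, ``On
many-to-one mappings over finite fields,'' \emph{IEEE Trans. Inf. Theory},
vol.~72, pp.~2734--2752, 2026; arXiv:2408.04218.
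\bibitem{ZZDZW} Y. Zheng, M. Zhang, Y. Ding, Z. Zha, and Q. Wang, ``Large class
of many-to-one mappings over quadratic extension of finite fields,''
arXiv:2503.06640.
\bibitem{ZZZZW} Y. Zheng, Y. Zhang, Z. Zha, X. Zeng, and Q. Wang, ``On
many-to-one property of generalized cyclotomic mappings,'' arXiv:2503.06654.
\bibitem{Zieve} M. E. Zieve, ``On some permutation polynomials over $\fq$ of the
form $x^rh(x^{(q-1)/d})$,'' \emph{Proc. Amer. Math. Soc.}, vol.~137,
pp.~2209--2216, 2009.
\end{thebibliography}
\end{document}
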